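\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\pk}{\operatorname{pk}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting orientations with an arbitrary forbidden subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $D(G,\vec H)$, the number of orientations of a graph $G$ with no copy of $\vec H$. For every strongly connected $\vec H$ and every $n$-vertex graph $G$, we show that $\log D(G,\vec H)$ is within a factor $O((\log n)^3)$ of the largest number of edges that can be left undecided in an $\vec H$-free orientation. We also prove a transference theorem, which bounds $D(G(n,p),\vec H)$ in terms of this extremal problem for complete graphs. It follows that a conjecture of Collares, Kohayakawa, Morris and Mota holds for a strongly connected tournament if and only if the corresponding Tur\'an function is almost linear. We deduce the conjecture for an infinite family of tournaments, and give counterexamples of every order $r \ge 6$. When $\vec H$ has dichromatic number at least three, we determine $\log D(G(n,p),\vec H)$ asymptotically.
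\end{abstract}

\maketitle

\section{Introduction}

Given a graph $G$ and an oriented graph $\vec H$, let $D(G,\vec H)$ be the number of ways to orient the edges of $G$ without creating a copy of $\vec H$. The problem of maximising this quantity over $n$-vertex graphs goes back to Erd\H{o}s~\cite{Er}. For large $n$ it was solved for tournaments by Alon and Yuster~\cite{AY}, and for directed odd cycles by Buci\'c, Janzer and Sudakov~\cite{BJS}.

The random graph $G(n,p)$ was first considered by Allen, Kohayakawa, Mota and Parente~\cite{AKMP}. They showed that if $\vec H$ is a directed cycle, then $\log D(G(n,p),\vec H) = o(pn^2)$ once $p \gg n^{-1/m_2(\vec H)}$, where
\[ m_2(\vec H) = \max\bigg\{ \frac{e(\vec F)-1}{v(\vec F)-2} \,:\, \vec F \subset \vec H,\ v(\vec F) \ge 3 \bigg\}. \]
Collares, Kohayakawa, Morris and Mota~\cite{CKMM} found the order of $\log D(G(n,p),\vec H)$, up to polylogarithmic factors, for the cyclic triangle, and Campos, Collares and Mota~\cite{CCM} did so for all directed cycles. The same accuracy is achieved in~\cite{CKMM} when all strongly connected tournaments of a given order are forbidden at once. For a single tournament, the following was proposed in~\cite[Conjecture~1.6]{CKMM}. Here and below, a tilde hides powers of $\log n$.

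\begin{conj}\label{conj}
If $\vec H$ is a strongly connected tournament with $r \ge 3$ vertices and $p \gg n^{-2/(r+1)}$, then $\log D(G(n,p),\vec H) = \widetilde\Theta\big( n p^{-(r-1)/2} \big)$ with high probability.
\end{conj}

The results of~\cite{CKMM} cover $r \le 4$. The conjectured value comes from ordering the vertices, directing most edges forward, and leaving some short edges to be oriented arbitrarily. The central question of that paper~\cite[Questions~7.2 and~7.7]{CKMM} is whether this construction is sharp for every $\vec H$ containing a directed cycle. It is not. However, our first theorem shows that for strongly connected $\vec H$ it becomes sharp, in every host graph, once the linear order is dropped.

\begin{defn}
A \emph{partial orientation} of $G$ directs some of the edges of $G$, and the others are called \emph{free}. It is \emph{$\vec H$-free} if all of its completions are. We write $t(G,\vec H)$ for the maximum number of free edges in an $\vec H$-free partial orientation of $G$, and set $t(n,\vec H) = t(K_n,\vec H)$.
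\end{defn}

Throughout the paper $\vec H$ contains a directed cycle, so these numbers are defined. Viewing a free edge as two opposite arcs, $t(n,\vec H)$ is the maximum number of double edges in an $\vec H$-free semicomplete digraph. For tournaments, this Tur\'an function was introduced by Shapira and Yuster~\cite{SY}, whose definition exceeds ours by one.

\begin{thm}\label{thm:free}
For each strongly connected $\vec H$ there exists $C > 0$ such that
\[ t(G,\vec H) \le \log_2 D(G,\vec H) \le C (\log n)^3 \cdot t(G,\vec H) \]
for every graph $G$ with $n \ge 2$ vertices.
\end{thm}

The proof applies to any family of local constraints; see Corollary~\ref{cor:hereditary} for an application to hereditary graph properties.

\subsubsection*{Transference to random graphs}
Our main theorem converts any bound on $t(n,\vec H)$ into a bound for $G(n,p)$.

\begin{thm}\label{thm:main}
Let $\vec H$ contain a directed cycle, and let $L = L(n) \ge 1$ and $\beta = \beta(n) \ge 0$ be such that
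\begin{equation}\label{eq:hyp}
t(j,\vec H) \le Lj + \beta \binom{j}{2} \qquad \text{for every } j \le n.
\end{equation}
Then, for every $0 < p = p(n) \le 1$, with high probability
\[ \log D\big(G(n,p),\vec H\big) \le (\log n)^{10} \Big( L^3 n p^{1-m_2(\vec H)} + \beta p n^2 \Big). \]
\end{thm}

Call $\vec H$ \emph{$2$-balanced} if the maximum defining $m_2(\vec H)$ is attained by $\vec H$ itself. Cycles are $2$-balanced, and so are $r$-vertex tournaments, for which $m_2(\vec H) = (r+1)/2$. The next result therefore gives a necessary and sufficient condition for Conjecture~\ref{conj} that involves neither counting nor random graphs.

\begin{cor}\label{cor:iff}
If $\vec H$ is strongly connected and $2$-balanced, then the following are equivalent.
\begin{enumerate}
\item[$(a)$] For every $p \gg n^{-1/m_2(\vec H)}$, with high probability $\log D(G(n,p),\vec H) = \widetilde\Theta\big( np^{1-m_2(\vec H)} \big)$.
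\item[$(b)$] There are $\exp\big(\widetilde O(n)\big)$ $\vec H$-free tournaments on $n$ vertices.
\item[$(c)$] $t(n,\vec H) = \widetilde O(n)$.
\end{enumerate}
\end{cor}

Condition $(c)$ is easy to verify for directed cycles, which recovers the theorem of~\cite{CCM} with a larger power of $\log n$. For tournaments we obtain the following.

\begin{thm}\label{thm:tournaments}
Conjecture~\ref{conj} holds if $\vec H$ can be made transitive by deleting a vertex. It also holds if $r \le 5$, except possibly for the regular tournament on five vertices. For every $r \ge 6$ it fails for some $\vec H$.
\end{thm}

Large counterexamples can already be extracted from the lower bounds on $t(n,\vec H)$ in~\cite{SY}. Our six-vertex example escapes those obstructions, and comes instead from incidences between points and lines. It also answers a question of Shapira and Yuster (see Section~\ref{sec:lower}).

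\subsubsection*{The dichromatic number}
Let $\chi(\vec H)$ be the least number of acyclic sets that partition $V(\vec H)$. Our last theorem is an analogue of the Erd\H{o}s--Stone theorem.

\begin{thm}\label{thm:ES}
Suppose that $\chi(\vec H) \ge 2$ and $p \gg n^{-1/m_2(\vec H)}$. Then, with high probability,
\[ \log_2 D\big(G(n,p),\vec H\big) = \bigg( 1 - \frac{1}{\chi(\vec H)-1} + o(1) \bigg) p \binom{n}{2}. \]
If $\chi(\vec H) = 2$, then moreover there is $c = c(\vec H) > 0$ such that, with high probability, the left-hand side is at most $pn^2 \big(np^{m_2(\vec H)}\big)^{-c} (\log n)^{11}$.
\end{thm}

Almost all large tournaments are strongly connected and have $\chi(\vec H) \ge 3$. For these, Theorem~\ref{thm:ES} gives the correct replacement for Conjecture~\ref{conj} throughout its range.

A direct application of hypergraph containers would use fingerprints of size about $n^{2-1/m_2(\vec H)}$, which is far more than the bound we are aiming for. Instead, we take a uniformly random $\vec H$-free orientation and reveal all edges at a random set of vertices. The remaining edges become nearly independent on small sets, and this produces a dense object to which extremal results apply. That random conditioning destroys correlations is the \emph{pinning lemma} of Montanari~\cite{Mon} and Raghavendra and Tan~\cite{RT}, which Kozma and Samotij~\cite{KS} adapted to lower tails in random graphs. Exposing orientations one vertex at a time is also the starting point of~\cite{CKMM,CCM}.

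Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:pin} our version of the pinning lemma. We prove Theorems~\ref{thm:free}, \ref{thm:main}, \ref{thm:ES} and~\ref{thm:tournaments} in Sections~\ref{sec:free}, \ref{sec:random}, \ref{sec:ES} and~\ref{sec:small} respectively, and close with some open problems in Section~\ref{sec:open}. Two standard lemmas are proved in the appendix.

We write $r = v(\vec H)$, $m = m_2(\vec H)$ and $\ell = 2\log n$, where logarithms are natural. The letters $c$ and $C$ denote positive constants that depend only on $\vec H$ and may change from line to line.

\section{Lower bounds}\label{sec:lower}

Distinct completions of a partial orientation are distinct orientations, so
\begin{equation}\label{eq:trivial}
\log_2 D(G,\vec H) \ge t(G,\vec H).
\end{equation}
Restricting an optimal partial orientation of $K_n$ to $G(n,p)$, we see that if $p \cdot t(n,\vec H) \to \infty$ then, with high probability,
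\begin{equation}\label{eq:restrict}
\log_2 D\big(G(n,p),\vec H\big) \ge \big(1 - o(1)\big) p \cdot t(n,\vec H).
\end{equation}
For example, we may split the vertices into $\chi(\vec H)-1$ classes of nearly equal size, orient each class transitively, and leave all other edges free. This gives the lower bound in Theorem~\ref{thm:ES}.

We will also need the following special case of~\cite[Proposition~7.6]{CKMM}.

\begin{prop}\label{prop:short}
If $\vec H$ is strongly connected and $2$-balanced, $p \gg n^{-1/m}$ and $\omega \to \infty$, then $\log D(G(n,p),\vec H) \ge np^{1-m}/\omega$ with high probability.
\end{prop}

Let $\vec P$ be the Paley tournament on seven vertices with one vertex deleted. That is, $V(\vec P) = \{1,\ldots,6\}$, and $i \to j$ if and only if $j - i \in \{1,2,4\}$ modulo $7$.

\begin{prop}\label{prop:paley}
$t(n,\vec P) = \Omega(n^{4/3})$.
\end{prop}

\begin{proof}
Take $\lfloor n/2 \rfloor$ points and $\lceil n/2 \rceil$ lines in the plane with $\Omega(n^{4/3})$ incidences, as in the standard examples showing that the Szemer\'edi--Trotter theorem~\cite{ST} is sharp. After a generic projective transformation, the points have distinct $x$-coordinates and the lines have distinct finite slopes. Orient the pairs of points by increasing $x$-coordinate, and the pairs of lines by increasing slope. For a point $a = (x,y)$ and a line $b$ with slope $\alpha$ and intercept $\gamma$, set $\varphi(a,b) = y - \alpha x - \gamma$. We put $a \to b$ if $\varphi(a,b) > 0$ and $b \to a$ if $\varphi(a,b) < 0$, and we leave the incident pairs free.

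If $a \to a'$ are points and $b \to b'$ are lines, then
\[ \varphi(a,b) + \varphi(a',b') - \varphi(a,b') - \varphi(a',b) = -(\alpha'-\alpha)(x'-x) < 0. \]
Hence no completion contains the cycle $a \to b \to a' \to b' \to a$.

A copy of $\vec P$ in a completion would split $\vec P$ into a transitive set of points and a transitive set of lines. The cyclic triples of $\vec P$ are
\[ 124,\ 126,\ 134,\ 156,\ 235,\ 245,\ 346,\ 356, \]
and every set of four vertices contains one of them. The partition is therefore $123|456$, $246|135$ or $145|236$. These are permuted cyclically by the automorphism $i \mapsto 2i$, so we may assume it is the first, in which both classes are ordered increasingly. If $1,2,3$ are the points, then $1 \to 5 \to 2 \to 6 \to 1$ is a cycle of the forbidden type. If they are the lines, then so is $4 \to 1 \to 5 \to 2 \to 4$.
\end{proof}

Incidences were used in a similar way by Fox, Pach and Suk~\cite{FPS} to construct many intersection graphs of curves.

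Shapira and Yuster~\cite[Problem~3]{SY} asked whether $t(n,\vec H)$ is asymptotically unchanged if the digraph is required to contain a spanning transitive tournament. The answer is negative for $\vec P$. Indeed, the arcs from $\{4,5,6\}$ to $\{1,2,3\}$ are $41$, $61$, $63$ and $52$, and these form a forest. Gishboliner and Li~\cite{GL} proved that an $n \times n$ zero-one matrix avoiding a fixed acyclic pattern has at most $n^{1+o(1)}$ ones. The dyadic argument of~\cite[Lemma~3.1]{SY} therefore bounds the restricted function by $n^{1+o(1)}$.

\section{Pinning a random set of vertices}\label{sec:pin}

We write $\Ent$ for entropy, $h$ for the binary entropy function, $\law$ for the law of a random variable and $\KL$ for relative entropy. Besides the chain rule, we use the following standard facts.
\begin{enumerate}
\item[(E1)] $h(x) \le \ell x + n^{-2}$. Hence a random set $F$ of pairs from $[n]$ has $\Ent(F) \le \ell\, \Ex|F| + 1$.
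\item[(E2)] If $\mu$ is supported on an event $\mathcal E$, then $\KL(\mu \| \nu) \ge -\log \nu(\mathcal E)$.
\item[(E3)] (Shearer's inequality.) Let $\nu$ be a product measure, and let $I$ be a random set containing each coordinate with probability at most $\alpha$. Then the marginals on $I$ satisfy $\Ex \KL(\mu_I \| \nu_I) \le \alpha \KL(\mu \| \nu)$.
\item[(E4)] $\Ex \KL(\law(G \mid Y) \| \nu) \le \KL(\law(G) \| \nu) + \Ent(Y)$ for any random variables $G$ and $Y$.
\end{enumerate}

Let $X$ be a random oriented graph on a fixed set $V \subset [n]$, and let $G$ be its underlying graph. For a pair $e \subset V$, let $X_e$ be the state of $e$ in $X$ (absent, or one of two directions), and let $G_e$ be the indicator of $e \in G$. For $U \subset V$, let $\Pi(U)$ record the set $U$ and the states of all pairs that meet $U$.

Give the vertices independent uniform labels in $[0,1]$, independently of $X$, and let $U_s$ be the set of vertices with label at most $s$. For a fixed set $U$, and for $s \in [0,1]$, define
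\[ a_e(U) = \Ent\big( X_e \mid G_e,\, \Pi(U \setminus e) \big) \qquad \text{and} \qquad A(s) = \sum_{e \subset V} \Ex\, a_e(U_s). \]
The function $A$ is continuous and non-increasing.

Now fix $s$, and condition on $\Pi = \Pi(U)$, where $U = U_s$. For each pair $e = uv \subset V \setminus U$, set
\[ p_e = \Pro( e \in G \mid \Pi ), \qquad q_{uv} = \Pro( u \to v \mid e \in G,\, \Pi ) \qquad \text{and} \qquad \theta_e = \min\{ q_{uv}, q_{vu} \}, \]
where $q_{uv} = q_{vu} = 1/2$ if $p_e = 0$. Note that $a_e(U) = \Ex[ p_e h(\theta_e) ]$ for each fixed $U$ disjoint from~$e$.

Let $\rho$ be the law of some random graph on $V$ with independent edges, and let $\rho_W$ be its restriction to $W$. For $W \subset V \setminus U$, we will compare the following two measures:
\begin{itemize}
\item $\mu_W$, the law of $X[W]$ given $\Pi$;
\item $\nu_W$, obtained by sampling a graph from $\rho_W$ and orienting its edges independently according to $q$.
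\end{itemize}
Finally, set $K = \KL\big( \law( G - U \mid \Pi ) \,\|\, \rho_{V \setminus U} \big)$.

\begin{lemma}\label{lem:pin}
Let $0 \le s \le 1/2$ and $0 < \delta \le 1 - s$, and set $W = U_{s+\delta} \setminus U_s$. Then
\[ \Ex \KL( \mu_W \| \nu_W ) \le \delta^2 \big( A(s) - A(s+\delta) + 4\, \Ex K \big). \]
\end{lemma}

\begin{proof}
First fix $U$ and $W$. Separating the underlying graph from its orientation gives
\[ \Ex \KL( \mu_W \| \nu_W ) = \Ex \KL\big( \law( G[W] \mid \Pi ) \,\|\, \rho_W \big) + \sum_{e \subset W} a_e(U) - \Ent\big( X[W] \mid G[W], \Pi \big). \]
For each pair $e \subset W$, the variable $\Pi\big((U \cup W) \setminus e\big)$ determines $\Pi$ and the state of every other pair in $W$. By the chain rule, the last entropy is therefore at least $\sum_{e \subset W} a_e(U \cup W)$.

Now average over the labels. The event $e \subset W$ has probability $\delta^2$, and is independent of $a_e(U_s)$ and $a_e(U_{s+\delta})$. So the last two terms contribute at most $\delta^2 (A(s) - A(s+\delta))$. Given $\Pi$, each pair in $V \setminus U$ lies in $W$ with probability $\delta^2/(1-s)^2 \le 4\delta^2$. By (E3), the first term contributes at most $4\delta^2 \Ex K$.
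\end{proof}

\section{Upper bound for arbitrary graphs}\label{sec:free}

We will deduce Theorem~\ref{thm:free} from a more general statement. Let $G$ be a fixed graph on $[n]$, where $n \ge 2$. Suppose that some oriented subgraphs of $G$, each with at most $r$ vertices, have been declared forbidden. Call an orientation of $G[W]$ \emph{legal} if it contains none of them, and assume that $G$ has a legal orientation. Let $t(W)$ be the maximum number of free edges in a partial orientation of $G[W]$ whose completions are all legal.

\begin{thm}\label{thm:local}
If $\Ex\, t(U_\delta) \le \delta B$ for every $\delta \in (0,1]$, then $G$ has at most
\[ \exp\big( C (B+1) (\log n)^3 \big) \]
legal orientations, where $C$ depends only on $r$.
\end{thm}

To pass from near-independence to free edges, we use a well-known fact about formulas with many satisfying assignments (cf.~\cite{Hi}). A proof is given in the appendix.

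\begin{lemma}\label{lem:cube}
Let $\mathcal A \subset \{0,1\}^d$ be the set of points that avoid a given collection of patterns, each involving at most $w$ coordinates. If $|\mathcal A| \ge e^{-x} 2^d$, then $\mathcal A$ contains a subcube of codimension at most $w 2^{w+1} x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $X$ be a uniformly random legal orientation of $G$. We use the notation of Section~\ref{sec:pin}, with $\rho$ the point mass at $G$, so that $K = 0$. Set $C_0 = r^2 2^{r^2+1}$, and let $s$, $\delta$ and $W$ be as in Lemma~\ref{lem:pin}.

We can sample from $\nu_W$ in two rounds. First, independently make each edge $e$ free with probability $2\theta_e$, and otherwise give it its more likely direction. Then orient the free edges uniformly at random. If there are $d$ free edges, then by Lemma~\ref{lem:cube} the second round gives a legal orientation with probability at most $e^{(t(W)-d)/C_0}$. Moreover,
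\[ \Ex\, e^{-d/C_0} = \prod_{e \in G[W]} \big( 1 - 2\theta_e (1 - e^{-1/C_0}) \big) \le \exp\Big( - \frac{1}{C_0} \sum_{e \in G[W]} \theta_e \Big). \]
Since $\mu_W$ is supported on legal orientations, (E2) gives
\[ \sum_{e \in G[W]} \theta_e \le t(W) + C_0 \KL( \mu_W \| \nu_W ). \]
On the other hand, by (E1),
\[ \delta^2 A(s) = \Ex \sum_{e \in G[W]} h(\theta_e) \le \delta^2 + \ell\, \Ex \sum_{e \in G[W]} \theta_e. \]
The set $W$ is distributed as $U_\delta$, so Lemma~\ref{lem:pin} now implies that
\begin{equation}\label{eq:A}
A(s) \le 1 + \ell B/\delta + C_0 \ell \big( A(s) - A(s+\delta) \big).
\end{equation}

Let $M$ be the maximum of $sA(s)$ on $[0,1/2]$. We claim that $M \le 1 + 8C_0 \ell^2 B$. We may assume that the maximum is attained at some $s_0 > 0$. Set $\delta = s_0/(4C_0\ell)$ and $s = s_0 - \delta$. By maximality,
\[ A(s_0) \le A(s) \le A(s_0) \cdot s_0/s \le A(s_0) \big( 1 + 2\delta/s_0 \big). \]
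Hence the last term of~\eqref{eq:A} is at most $A(s_0)/2$. It follows that $A(s_0) \le 2 + 8C_0\ell^2 B/s_0$, which proves the claim. By monotonicity, $A(s) \le \min\{ n^2, 2M/s \}$ for every $s \in (0,1]$.

Finally, reveal the edges in increasing order of the smaller label of their endpoints. If this label equals $s$ for an edge $e$, then $\Pi(U_s \setminus e)$ has been revealed before $e$. The smaller of two labels has density at most $2$, so the chain rule gives
\[ \Ent(X) \le 2\int_0^1 A(s)\, ds \le 2 + 4M\ell. \]
Since $\Ent(X)$ is the logarithm of the number of legal orientations, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The lower bound is~\eqref{eq:trivial}. For the upper bound, forbid the copies of $\vec H$. We claim that if $W_1,\ldots,W_j$ are disjoint sets of vertices, then $t(G,\vec H) \ge \sum_i t(W_i)$. To see this, use an optimal partial orientation inside each $W_i$. Direct all other edges forward in a linear order in which each $W_i$ is an interval. As $\vec H$ is strongly connected, any copy of it would lie inside one of the sets $W_i$.

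In particular, $t(G,\vec H) \ge 1$ unless $G$ has no edges, in which case there is nothing to prove. Taking $j = \lfloor 1/\delta \rfloor$ and $W_i = U_{i\delta} \setminus U_{(i-1)\delta}$, we also obtain $\Ex\, t(U_\delta) \le 2\delta \cdot t(G,\vec H)$. The result now follows from Theorem~\ref{thm:local}.
\end{proof}

Graphs on $[n]$ can be identified with orientations of $K_n$, so Theorem~\ref{thm:local} also applies to hereditary graph properties. For such a property $\mathcal P$, let $\mathcal P_n$ be the set of its members with vertex set $[n]$. Let $\ex(n,\mathcal P)$ be the largest dimension of a subcube of $\{0,1\}^{\binom{n}{2}}$ contained in $\mathcal P_n$.

\begin{cor}\label{cor:hereditary}
If $\mathcal P$ is defined by finitely many forbidden induced subgraphs, $n \ge 2$ and $\mathcal P_n \ne \emptyset$, then
\[ \ex(n,\mathcal P) \le \log_2 |\mathcal P_n| \le C_{\mathcal P}\, n (\log n)^3 \max_{k \le n} \bigg( 1 + \frac{\ex(k,\mathcal P)}{k} \bigg). \]
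\end{cor}

For comparison, the general estimate of Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} for $\log_2|\mathcal P_n|$ has an additive error of $n^{2-\eps}$, which may exceed $\ex(n,\mathcal P)$.

\section{Upper bound for random graphs}\label{sec:random}

In this section we prove Theorem~\ref{thm:main}. We will describe a random $\vec H$-free orientation by a sequence of tournaments that predict it, halving the bound on the number of mistakes at each step. Every step is cheap, but gives up on a small set of vertices, and we deal with these by recursion at the end. From now on $n$ is large, and $\rho$ is the law of the binomial random graph with density $p$.

\subsection{A dense model}

Suppose that we are given probabilities $q_{uv} = 1 - q_{vu}$ on the pairs of some set. Let $\vec Q$ be the union of two independent random tournaments, in each of which the pairs are directed independently according to $q$. This is a semicomplete digraph. It contains the arc $uv$ with probability at most $2q_{uv}$, and a pair $e$ is a double edge with probability $2\theta_e(1-\theta_e) \in [\theta_e, 2\theta_e]$.

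For a set $S$, let $\pk(S)$ be the maximum number of vertex-disjoint copies of $\vec H$ in $\vec Q[S]$. A \emph{$\pi$-random} subset contains each element independently with probability $\pi$, and is independent of $\vec Q$.

The next lemma uses random vertex samples to obtain a well-spread family of copies, an idea familiar from balanced supersaturation (see, e.g.,~\cite{JL}).

\begin{lemma}\label{lem:pack}
Let $\nu$ be the law of a random graph on $W$ with density $p$, oriented independently according to $q$. If $S$ is a $\pi$-random subset of $W$, where $0 < \pi \le p^m$, then
\[ -\log \nu\big( \vec H\text{-free} \big) \ge c\, p\, \pi^{-2}\, \Ex \pk(S). \]
\end{lemma}

\begin{proof}
We may assume that $\Ex \pk(S) > 0$. Choose a maximum packing in $\vec Q[S]$ by some fixed rule. For each copy $R$ of $\vec H$ in the complete digraph on $W$, let $w(R)$ be the probability that $R$ belongs to this packing. Thus $\sum_R w(R) = \Ex\pk(S)$.

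For an oriented graph $F$, write $q(F)$ for the product of $q$ over its arcs. If $F$ has an arc, then at most one member of the packing contains it, and so
\begin{equation}\label{eq:spread}
\sum_{R \supset F} w(R) \le \Pro\big( F \subset \vec Q[S] \big) \le \pi^{v(F)} 2^{e(F)} q(F).
\end{equation}

By averaging, there is a tournament $O$ on $W$ such that the copies $R \subset O$ have total weight $\lambda \ge 2^{-e(\vec H)} \Ex \pk(S)$. Under $\nu$, the arcs of $O$ appear independently. For each $R \subset O$ with $w(R) > 0$, let $Y_R$ be the indicator that $R$ appears, scaled to have mean $w(R)$. If $R$ and $R'$ share an arc, and their common arcs form the graph $F$, then
\[ \Ex[ Y_R Y_{R'} ] = \frac{w(R) w(R')}{p^{e(F)} q(F)}. \]
By the definition of $m$, we have $\pi^{v(F)-2} \le p^{m(v(F)-2)} \le p^{e(F)-1}$. Using~\eqref{eq:spread}, the sum of $\Ex[Y_R Y_{R'}]$ over all such ordered pairs is therefore at most
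\[ \sum_R w(R) \sum_{F \subset R} 2^{e(F)} \pi^{v(F)} p^{-e(F)} \le 4^{e(\vec H)} \lambda \pi^2/p. \]
The result follows from Janson's inequality in the weighted form of Lemma~\ref{lem:janson}.
\end{proof}

Combining this with Lemma~\ref{lem:pin}, we find that after pinning, the digraph $\vec Q$ built from the conditional probabilities $q$ has only small packings in random samples.

\begin{lemma}\label{lem:model}
Let $X$ be a random $\vec H$-free oriented graph on $V$, let $0 < \sigma \le 1/2$, and let $J \in \mathbb N$. There exist $s \in [0,\sigma]$ and a function $\Lambda$ of $\Pi = \Pi(U)$, where $U = U_s$, such that the following hold.
\begin{enumerate}
\item[$(a)$] $\Ex \Lambda \le A(0)/J + 5\, \Ex K$.
\item[$(b)$] $\sum_{e \subset V \setminus U} \big( \sqrt{p_e} - \sqrt{p} \big)^2 \le \Lambda$.
\item[$(c)$] For every value of $\Pi$ and every $0 < \pi \le \sigma p^m/J$, a $\pi$-random subset $S$ of $V \setminus U$ satisfies $\Ex[ \pk(S) \mid \Pi ] \le C \pi^2 \Lambda/p$.
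\end{enumerate}
\end{lemma}

\begin{proof}
Set $\delta = \sigma/J$, and choose $s \in \{0,\delta,\ldots,(J-1)\delta\}$ with $A(s) - A(s+\delta) \le A(0)/J$. Let $W = U_{s+\delta} \setminus U_s$, and define
\[ \Lambda = K + \delta^{-2}\, \Ex\big[ \KL( \mu_W \| \nu_W ) \mid \Pi \big]. \]
Then $(a)$ follows from Lemma~\ref{lem:pin}. By (E3), the relative entropies of the single-pair marginals of $G - U$ sum to at most $K$. Each is at least the squared Hellinger distance, and hence at least $(\sqrt{p_e} - \sqrt p)^2$. This gives $(b)$.

For $(c)$, we generate $S$ as a $\pi'$-random subset of $W$, where $\pi' = \pi(1-s)/\delta \le p^m$. Since $\mu_W$ is supported on $\vec H$-free graphs, (E2) and Lemma~\ref{lem:pack} give
\[ \KL( \mu_W \| \nu_W ) \ge c\, p\, \delta^2 \pi^{-2}\, \Ex[ \pk(S) \mid \Pi, W ]. \]
Averaging over $W$ completes the proof.
\end{proof}

\subsection{Improving a prediction}

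For the rest of the section we assume~\eqref{eq:hyp}. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:step}
There is $C_0 = C_0(\vec H) \ge 1$ such that the following holds. Let $X$ be a random $\vec H$-free oriented graph on a set $V$ with $|V| \le k \le n$, let $T$ be a fixed tournament on $V$, and set
\[ \Delta = \Ex| X \setminus T | \qquad \text{and} \qquad \kappa = \KL\big( \law(G) \,\|\, \rho \big) < \infty. \]
Let $0 < \sigma,\eps \le 1/2$. Then there exists $s \in [0,\sigma]$ such that $U = U_s$ and $\Pi = \Pi(U)$ satisfy
\begin{equation}\label{eq:cost}
\Ent( \Pi \mid G ) \le k + 2\ell\sigma\Delta + 1 \qquad \text{and} \qquad \Ex K \le \kappa + 2\ell\sigma\Delta + 1.
\end{equation}
Moreover, $\Pi$ determines a set $Z \subset V \setminus U$ with $|Z| \le \eps k$ and a tournament $T'$ on the set $V' = V \setminus (U \cup Z)$ such that
\[ \Ex\big| X[V'] \setminus T' \big| \le \frac{\Delta}{4} + C_0 \bigg( \frac{L}{\eps} \big( \kappa + \ell\sigma\Delta + 1 \big) + \frac{L^2 \ell}{\eps\sigma}\, p^{1-m} k + \beta p k^2 \bigg). \]
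\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:model}, with $J$ to be chosen later. Let $F$ be the set of pairs that meet $U$ and carry an arc of $X \setminus T$. Then $\Ex|F| \le 2\sigma\Delta$, so $\Ent(F \mid U) \le 2\ell\sigma\Delta + 1$ by (E1). Knowing $\Pi$ is equivalent to knowing $U$, $F$ and the restriction of $G$ to the pairs meeting $U$. This gives the first bound in~\eqref{eq:cost}. As $\rho$ is a product measure, the chain rule gives $\Ex K \le \Ex \KL( \law( G \mid U,F ) \| \rho )$. The second bound now follows from (E4), applied for each fixed $U$. By (E1) we also have $A(0) \le \ell\Delta + 1$, and hence
\begin{equation}\label{eq:Lambda}
\Ex\Lambda \le (\ell\Delta + 1)/J + 5\big( \kappa + 2\ell\sigma\Delta + 1 \big).
\end{equation}

Now condition on $\Pi$, and set $\Theta = \sum_{e \subset V \setminus U} \theta_e$. Let $Z$ consist of the vertices $v \in V \setminus U$ with $\sum_u \theta_{uv} > 2\Theta/(\eps k)$, so that $|Z| \le \eps k$. Let $T'$ give each pair in $V'$ its more likely direction, and set $\Theta' = \sum_{e \subset V'} \theta_e$.

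\begin{claim}\label{claim}
$\displaystyle \Theta' \le \frac{\Theta}{32} + C \bigg( \frac{L\Lambda}{\eps p} + \frac{LJk}{\sigma p^m} + \beta k^2 \bigg)$, where $C$ does not depend on $J$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim}]
Since $\Theta' \le \Theta$, we may assume that $\Theta \ge 64LJk/(\sigma p^m)$. Then Lemma~\ref{lem:model}$(c)$ applies with $\pi = 64Lk/\Theta$. Let $S$ be a $\pi$-random subset of $V \setminus U$, and let $\Gamma$ be the graph of double edges of $\vec Q[S \cap V']$. Note that $\Ex\, e(\Gamma) \ge \pi^2 \Theta'$.

Given that a vertex $v \in V'$ lies in $S$, its degree $d(v)$ in $\Gamma$ is a sum of independent indicators. Its mean, and hence its variance, is at most
\[ b := 4\pi\Theta/(\eps k) = 256L/\eps. \]
Since $(x-b)^+ \le x^2/(4b)$ for all real $x$, it follows that $\Ex( d(v) - 2b )^+ \le 1/4$.

Deleting the vertices of a maximum packing from $\vec Q[S]$ leaves an $\vec H$-free semicomplete digraph. By~\eqref{eq:hyp}, therefore,
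\[ e(\Gamma) \le L|S| + \beta\binom{|S|}{2} + 2br \cdot \pk(S) + \sum_{v \in S \cap V'} \big( d(v) - 2b \big)^+. \]
Taking expectations, we obtain $\pi^2\Theta' \le 2L\pi k + \beta\pi^2k^2 + Cb\pi^2\Lambda/p$. Since $2Lk/\pi = \Theta/32$, the claim follows.
\end{proof}

We have $p_e \le 2p + 2(\sqrt{p_e} - \sqrt p)^2$, and the same holds with $p$ and $p_e$ interchanged. Since $\theta_e \le 1/2$, Lemma~\ref{lem:model}$(b)$ gives
\[ \Ex\big[ |X[V'] \setminus T'| \mid \Pi \big] = \sum_{e \subset V'} p_e\theta_e \le 2p\Theta' + \Lambda \qquad \text{and} \qquad p\Theta \le 2\sum_{e \subset V \setminus U} p_e\theta_e + \Lambda. \]
Given $\Pi$, a pair $e \subset V \setminus U$ carries an arc of $X \setminus T$ with probability at least $p_e\theta_e$. Hence $\Ex[p\Theta] \le 2\Delta + \Ex\Lambda$. Together with Claim~\ref{claim}, this shows that
\[ \Ex\big| X[V'] \setminus T' \big| \le \frac{\Delta}{8} + C_1 \bigg( \frac{L}{\eps}\, \Ex\Lambda + \frac{LJ}{\sigma}\, p^{1-m} k + \beta pk^2 \bigg) \]
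for some $C_1 = C_1(\vec H) \ge 1$. To finish, take $J = \lceil 8C_1 L\ell/\eps \rceil$ and apply~\eqref{eq:Lambda}.
\end{proof}

Every bound in Lemma~\ref{lem:step} is affine in $\Delta$ and $\kappa$. We can therefore apply it conditionally and then average, which allows us to iterate.

\begin{lemma}\label{lem:iterate}
Let $k \le n$, and let $X$ be a random $\vec H$-free oriented graph on $[k]$ such that $\KL( \law(G) \| \rho ) \le k\ell$. Then $X$ can be coupled with a random set $Z \subset [k]$ of size at most $k/\ell$ so that
\[ \Ent( Z,\, X - Z \mid G ) \le Mk, \qquad \text{where} \qquad M = C\big( L^3\ell^8 p^{1-m} + \ell\beta pn \big). \]
\end{lemma}

\begin{proof}
Set $\eps = \ell^{-2}$ and $I = \lceil \log_2 n \rceil \le \ell$, and define
\[ \sigma = \frac{1}{24C_0L\ell^4}, \qquad \sigma_i = 2^{i-I}\sigma \qquad \text{and} \qquad B = 8C_0\big( L^2\ell^3p^{1-m} + \sigma\beta pn \big). \]
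We construct random variables $Y_0,\ldots,Y_I$, where $Y_i$ determines a set $V_i \subset [k]$ and a tournament $T_i$ on $V_i$. Let $Y_0$ be constant, let $V_0 = [k]$, and let $T_0$ be arbitrary. Given $Y_i$, apply Lemma~\ref{lem:step} to the conditional law of $X[V_i]$, with $T_i$, $\sigma_i$, $\eps$ and fresh labels. This yields $U^{(i)}$, $\Pi^{(i)}$ and $Z^{(i)}$, together with $V_{i+1} = V'$ and $T_{i+1} = T'$. Set $Y_{i+1} = (Y_i,\Pi^{(i)})$.

Write $\Delta_i = \Ex| X[V_i] \setminus T_i |$ and $\kappa_i = \Ex\KL( \law( G[V_i] \mid Y_i ) \| \rho_{V_i} )$. We claim that
\[ \Delta_i \le Bk/\sigma_i \qquad \text{and} \qquad \kappa_i \le (3i+1)\ell Bk \]
for every $0 \le i \le I$. This holds for $i = 0$, since $B \ge 1$ and $\sigma_0 \le 1/n$. Suppose it holds for some $i < I$. Passing to a marginal does not increase relative entropy, so~\eqref{eq:cost} gives $\kappa_{i+1} \le \kappa_i + 3\ell Bk$. Moreover, $\kappa_i + \ell\sigma_i\Delta_i + 1 \le 3\ell^2Bk$, and hence
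\begin{align*}
\Delta_{i+1} &\le \frac{Bk}{4\sigma_i} + 3C_0L\ell^4Bk + C_0\bigg( \frac{L^2\ell^3p^{1-m}k}{\sigma_i} + \beta pk^2 \bigg) \\
&\le \bigg( \frac14 + \frac18 + \frac18 \bigg) \frac{Bk}{\sigma_i} = \frac{Bk}{\sigma_{i+1}},
\end{align*}
as claimed.

Let $Z = \bigcup_i Z^{(i)}$, and note that $|Z| \le I\eps k \le k/\ell$. A pair that avoids $Z$ either lies in $V_I$, or is recorded by $\Pi^{(i)}$ for the least $i$ such that it meets $U^{(i)}$. Thus $Z$ and $X - Z$ are determined by $G$, $Y_I$ and the set of pairs carrying an arc of $X[V_I] \setminus T_I$. By~\eqref{eq:cost} and (E1),
\[ \Ent( Z,\, X - Z \mid G ) \le I\big( k + 2\ell Bk + 1 \big) + \ell\Delta_I + 1 \le 6\ell Bk/\sigma, \]
which is a bound of the required form.
\end{proof}

\subsection{The exceptional vertices}

It remains to account for the edges that meet $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $k \le n$, define
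\[ f(k) = \Ex \max_{|V| = k} \log D\big( G(n,p)[V], \vec H \big). \]
Choose a maximising set $V$ by a fixed rule, and identify it with $[k]$ in increasing order. Let $G$ be the resulting graph on $[k]$, and let $X$ be a uniformly random $\vec H$-free orientation of $G$, so that $f(k) = \Ent(X \mid G)$. By the union bound, the law of $G$ is pointwise at most $\binom{n}{k}$ times that of $G(k,p)$. Hence $\KL( \law(G) \| \rho ) \le k\ell$, and Lemma~\ref{lem:iterate} applies.

Set $k' = \lceil (1 + 1/\ell)k/2 \rceil$. Given $Z$, we can cover $[k]$ by two sets $R_1,R_2 \supset Z$ of size $k'$. Every pair that meets $Z$ lies in one of them, and
\[ \Ent\big( X[R_i] \mid G, Z \big) \le \Ex \log D\big( G[R_i], \vec H \big) \le f(k'). \]
Therefore $f(k) \le Mk + 2f(k')$. If $k \ge 2\ell$, then $k' \le (1 + 2/\ell)k/2 \le 3k/5$, and so
\[ \frac{f(k)}{k} \le M + \Big( 1 + \frac{2}{\ell} \Big) \frac{f(k')}{k'}. \]
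If $k < 2\ell$, then $f(k) \le k^2 \le Mk$. Starting from $k = n$, we reach this case in at most $\ell$ steps, and so
\[ \Ex \log D\big( G(n,p), \vec H \big) = f(n) \le C\ell Mn \le C\ell^9 \big( L^3np^{1-m} + \beta pn^2 \big). \]
The theorem follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Taking $p = 1$ shows that $(a)$ implies $(b)$, and $(b)$ implies $(c)$ by~\eqref{eq:trivial}. If $(c)$ holds, then~\eqref{eq:hyp} holds with $\beta = 0$ and $L = (\log n)^{O(1)}$. So $(a)$ follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:short}.
\end{proof}

\section{Avoiding graphs of given dichromatic number}\label{sec:ES}

Write $\chi = \chi(\vec H)$ and $\alpha = 1 - 1/(\chi-1)$, and let $K^*$ be the complete $\chi$-partite graph with classes of size $2^r$. Every tournament on $2^r$ vertices has a transitive set of size $r$. Hence, as in~\cite{SY}, a semicomplete digraph contains $\vec H$ whenever its double edges contain $K^*$.

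\begin{proof}[Proof of Theorem~\ref{thm:ES}]
Let $X$ be a uniformly random $\vec H$-free orientation of $G = G(n,p)$. Fix $0 < \gamma < 1/2$, let $\sigma$ be sufficiently small in terms of $\gamma$, and apply Lemma~\ref{lem:model} with $J = \lceil 1/\sigma \rceil$. Given $U$ and the edges that meet it, the entropy of $\Pi$ is at most $\log 2$ times the number of these edges. Since $G - U$ is independent of these edges, it follows that both $\Ent(\Pi \mid G,U)$ and $\Ex K$ are at most $\sigma pn^2$. Also $A(0) \le pn^2$, and therefore $\Ex\Lambda \le 6\sigma pn^2$.

Let $\Gamma$ be the graph of pairs $e \subset [n] \setminus U$ with $\theta_e \ge \gamma$, and suppose that $e(\Gamma) \ge (\alpha + \gamma)\binom n2$. By the supersaturation theorem of Erd\H{o}s and Simonovits~\cite{ES}, there are $\Omega_\gamma(n^w)$ sets of size $w = v(K^*)$ that span a copy of $K^*$ in $\Gamma$. Take $\pi = 1/n$, which is allowed in Lemma~\ref{lem:model}$(c)$ because $np^m \to \infty$. The sample $S$ equals any given one of these sets with probability at least $n^{-w}/4$. The edges of the corresponding copy of $K^*$ are then all double in $\vec Q$ with probability at least $\gamma^{w^2}$. Thus $\Ex[\pk(S) \mid \Pi] = \Omega_\gamma(1)$, and so $\Lambda = \Omega_\gamma(pn^2)$. By Markov's inequality and the choice of $\sigma$, this has probability at most $\gamma$.

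Now use the inequality $p_e \le (1+\gamma)p + (1 + 1/\gamma)(\sqrt{p_e} - \sqrt p)^2$ and Lemma~\ref{lem:model}$(b)$. We obtain
\begin{align*}
\Ent(X \mid G) &\le \Ent(\Pi \mid G,U) + \Ex\sum_{e \subset [n] \setminus U} p_e h(\theta_e) \\
&\le \sigma pn^2 + (1 + 1/\gamma)\, \Ex\Lambda + (1+\gamma)\big( (\alpha + 2\gamma)\log 2 + h(\gamma) \big) p\binom n2.
\end{align*}
Letting $\sigma$ and then $\gamma$ tend to zero gives $\Ex\log_2 D(G,\vec H) \le (\alpha + o(1))p\binom n2$. The variable $\log_2 D(G,\vec H)$ is non-negative, and by Section~\ref{sec:lower} it is at least $(\alpha - o(1))p\binom n2$ with high probability. The first assertion follows.

If $\chi = 2$, then the K\H{o}v\'ari--S\'os--Tur\'an theorem gives $t(j,\vec H) \le Cj^{2-\eta}$, where $\eta = 2^{-r}$. Set $N = np^m$. Then~\eqref{eq:hyp} holds with $\beta = N^{-\eta/4}$ and $L = C'N^{1/4}$ for a large constant $C'$: the first term suffices if $j \le L$, and the second if $j > L$. Since $np^{1-m} = pn^2/N$, the second assertion follows from Theorem~\ref{thm:main}.
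\end{proof}

\section{Avoiding small tournaments}\label{sec:small}

By Corollary~\ref{cor:iff}, the positive part of Theorem~\ref{thm:tournaments} reduces to a bound on $t(n,\vec H)$. The case $|V_2| = 1$ of the following proposition covers directed cycles, and for tournaments it was observed in~\cite{SY}.

\begin{prop}\label{prop:linear}
Suppose that $V(\vec H)$ is partitioned into acyclic sets $V_1$ and $V_2$, that $x$ is a sink of $\vec H[V_1]$, and that $y$ is a sink of $\vec H[V_2]$. If every arc from $V_2$ to $V_1$ meets $\{x,y\}$, then $t(n,\vec H) = O(n)$.
\end{prop}

\begin{proof}
Let $R$ be a large even constant, and consider a partial orientation of $K_n$ with more than $2Rn$ free edges. Fix a completion $T$, and let $N(v)$ be the set of vertices joined to $v$ by a free edge. For each $v$, at most $2R$ vertices of the tournament $T[N(v)]$ have in-degree less than $R$. Hence there is a free edge $ab$ such that $a$ has at least $R$ in-neighbours in $N(b)$, and $b$ has at least $R$ in-neighbours in $N(a)$. From these, choose disjoint sets $A \subset N(b)$ and $B \subset N(a)$ of size $R/2$.

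By Ramsey's theorem, there are transitive sets $A' \subset A$ and $B' \subset B$ of size $r$ such that all arcs of $T$ between them have the same direction. By symmetry, we may assume that they go from $A'$ to $B'$. Embed $V_1$ into $A' \cup \{a\}$ with $x \mapsto a$, and $V_2$ into $B' \cup \{b\}$ with $y \mapsto b$. Every pair between these two sets that meets $\{a,b\}$ is free, so some completion contains $\vec H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tournaments}]
If $\vec H - y$ is transitive, then Proposition~\ref{prop:linear} applies with $V_2 = \{y\}$. This includes every tournament with $r \le 4$.

Now let $r = 5$, and suppose that $\vec H$ is strongly connected, is not regular, and has no transitive set of size four. Then some vertex $v$ has three out-neighbours, which form a cyclic triangle, and one in-neighbour $u$. The vertex $u$ has at most one out-neighbour in the triangle, since two of them would form a transitive set with $u$ and $v$. So we can label the triangle $x \to x' \to x'' \to x$ in such a way that $x' \to u$ and $x'' \to u$. Proposition~\ref{prop:linear} then applies with $V_1 = \{v,x\}$, $V_2 = \{x',x'',u\}$ and $y = u$. In all of these cases, Conjecture~\ref{conj} follows from Corollary~\ref{cor:iff}.

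Finally, $\vec P$ contains the Hamilton cycle $1 \to 2 \to \cdots \to 6 \to 1$. For each $r \ge 6$ it is therefore contained in a strongly connected tournament $\vec H$ on $r$ vertices. Fix $\eps > 0$, and let $p \ge n^{-2/(3r+3) + \eps}$. By Proposition~\ref{prop:paley} and~\eqref{eq:restrict}, with high probability $\log D(G(n,p),\vec H) = \Omega(pn^{4/3})$, which exceeds $np^{-(r-1)/2}$ by a power of $n$.
\end{proof}

\section{Open problems}\label{sec:open}

Corollary~\ref{cor:iff} identifies the tournaments satisfying Conjecture~\ref{conj} by an extremal condition, but we do not have a structural description of them.

\begin{prob}
Characterise the tournaments $\vec H$ with $t(n,\vec H) = \widetilde O(n)$. In particular, is the regular tournament on five vertices one of them?
\end{prob}

By~\cite{SY}, such a tournament must split into two transitive sets in such a way that the arcs in one direction between them form a forest. The tournament $\vec P$ shows that this is not enough.

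When $\chi(\vec H) = 2$ and $t(n,\vec H) \ge n^{1+\eps}$, Theorems~\ref{thm:main} and~\ref{thm:ES} do not give the exponent of $\log D(G(n,p),\vec H)$. For strongly connected $\vec H$, Theorem~\ref{thm:free} turns this into a Tur\'an problem in the random graph.

\begin{prob}
Determine $t(G(n,p),\vec P)$ up to polylogarithmic factors. Is $t(n,\vec P) = \widetilde O(n^{4/3})$?
\end{prob}

Lastly, one logarithm is needed in Theorem~\ref{thm:free}. Indeed, if $\vec H$ is the cyclic triangle, then $D(K_n,\vec H) = n!$ and $t(n,\vec H) = \lfloor n/2 \rfloor$.

\begin{qu}
Can the factor $(\log n)^3$ in Theorem~\ref{thm:free} be replaced by $\log n$?
\end{qu}

\appendix
\section{Two standard lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:cube}]
We use induction on $w$. If $w = 0$ then $\mathcal A$ is the whole cube, since it is non-empty. If $w \ge 1$, take a maximal collection of patterns with pairwise disjoint sets of coordinates, and let $j$ be its size. Then $e^{-x} \le (1 - 2^{-w})^j$, so $j \le 2^wx$. By averaging, we can fix the at most $w2^wx$ coordinates involved without decreasing the density of $\mathcal A$. By maximality, every pattern now involves at most $w-1$ unfixed coordinates. By induction, it suffices to fix a further $(w-1)2^wx$ coordinates.
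\end{proof}

The following weighted form of Janson's inequality~\cite{Ja} has the usual proof.

\begin{lemma}\label{lem:janson}
Consider a random subset of a finite set, with elements chosen independently. For each $i$ in a finite index set, let $Y_i$ be a positive multiple of the indicator that it contains a given non-empty set $R_i$. Set $Y = \sum_i Y_i$ and $\lambda = \Ex Y > 0$, and let $\bar\Delta$ be the sum of $\Ex[Y_iY_j]$ over all ordered pairs with $R_i \cap R_j \ne \emptyset$, including those with $i = j$. Then
\[ \Pro(Y = 0) \le \exp\big( -\lambda^2/(2\bar\Delta) \big). \]
\end{lemma}

\begin{proof}
Set $\Psi(x) = \Ex\, e^{-xY}$ for $x \ge 0$, and let $Y_i'$ be the sum of those $Y_j$ for which $R_j$ meets $R_i$. The variable $Y - Y_i'$ is independent of the elements of $R_i$. Applying Harris's inequality conditionally on $Y_i > 0$, we therefore have
\[ \Ex\big[ Y_ie^{-xY} \big] \ge \Ex\big[ Y_ie^{-xY_i'} \big] \cdot \Ex\, e^{-x(Y - Y_i')} \ge \big( \Ex Y_i - x\, \Ex[Y_iY_i'] \big) \Psi(x). \]
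Summing over $i$ gives $-(\log\Psi)'(x) \ge \lambda - x\bar\Delta$. Integrate from $0$ to $\lambda/\bar\Delta$, and note that $\Pro(Y = 0) \le \Psi(x)$ for every $x$.
\end{proof}

\end{document}
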